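\documentclass[3p,number]{elsarticle}

\usepackage{mathrsfs,amsmath,amssymb,amsthm,paralist}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\newcounter{claim}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}{\par\medskip}
\newenvironment{proofclaim}{\noindent\ignorespaces}{This proves~(\arabic{claim}).\par\medskip}

\newcommand{\vl}{\ensuremath{v\ell}}
\newcommand{\Ll}{\ensuremath{\mathscr{L}}}
\newcommand{\K}{\ensuremath{\mathscr{K}}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Vertex leafage is hard to approximate and fixed-parameter tractable in the leafage}
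\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chordal graph $G$ is the intersection graph of subtrees of a host tree. Its
leafage $\ell=\ell(G)$ is the least possible number of leaves of the host tree.
Its vertex leafage $\vl(G)$ is the least $k$ for which all the subtrees can be
chosen with at most $k$ leaves. Chaplick and Stacho showed that computing
$\vl(G)$ is NP-hard, gave an $n^{O(\ell)}$ time algorithm, and asked whether the
problem is fixed-parameter tractable with respect to $\ell$.

We answer this question by computing $\vl(G)$ in time $2^{O(\ell\log\ell)}n^3$.
Within the same time we can optimize any monotone function of the numbers of
leaves of the subtrees. The dependence on $\ell$ is optimal: under the
Exponential Time Hypothesis there is no $2^{o(\ell\log\ell)}n^{O(1)}$ time
algorithm, even for split graphs. We also strengthen the hardness result, showing
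that the vertex leafage of split graphs is NP-hard to approximate within any
constant factor.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. We use $G[X]$ for the subgraph of
$G$ induced by $X$, $\chi(G)$ for the chromatic number of $G$, and $[m]$ for the
set $\{1,\ldots,m\}$. A {\em split graph} is a graph whose vertices can be
partitioned into a clique and an independent set. For a tree $T$, the set of its
nodes of degree one is denoted by $\Ll(T)$; so a one-node tree has no leaves.
Nodes of degree three or more are {\em branch nodes}.

A {\em tree model} $(T,\{T_u\}_{u\in V})$ of a graph $G=(V,E)$ consists of a
{\em host tree} $T$ and subtrees $T_u$ of $T$ such that distinct vertices $u,v$
are adjacent exactly when $T_u$ and $T_v$ share a node. The graphs that have a
tree model are the {\em chordal} graphs \cite{buneman,gavril}.

\begin{definition}
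Let $G=(V,E)$ be chordal. The {\em leafage} $\ell(G)$ is the minimum of
$|\Ll(T)|$, and the {\em vertex leafage} $\vl(G)$ is the minimum of
$\max_{u\in V}|\Ll(T_u)|$, over all tree models $(T,\{T_u\}_{u\in V})$ of $G$.
\end{definition}

Both parameters are zero for complete graphs and at least two otherwise. The
graphs with $\ell(G)\leq 2$ are the interval graphs. Those with $\vl(G)\leq 2$ are
the path graphs, which can be recognized in polynomial time \cite{gavril-path}.
The leafage was introduced by Lin, McKee and West \cite{leafage}, and Habib and
Stacho \cite{esa} showed how to compute it in time $O(n^3)$.

The vertex leafage was introduced by Chaplick and Stacho \cite{cs}, whose paper is
the closest earlier work. They proved three results. First, for each fixed
$k\geq 3$ it is NP-complete to tell split graphs with $\vl(G)\leq k$ from those
with $\vl(G)=k+1$. Second, $\vl(G)$ can be computed in time $n^{O(\ell(G))}$.
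Third, some tree model attains $\ell(G)$ and $\vl(G)$ at once. They asked whether
computing $\vl(G)$ is fixed-parameter tractable with respect to $\ell(G)$.

Since then, the two parameters have been used for domination and cut problems
\cite{galby}, subset feedback vertex set \cite{pt}, isomorphism testing
\cite{arvind}, and succinct data structures \cite{bala}. To our knowledge,
however, the question has remained open, and neither the $n^{O(\ell)}$ bound nor
the gap of $k$ versus $k+1$ has been improved.

\medskip
We improve both. Our results are as follows.

\begin{theorem}\label{thm:gap}
For all fixed $3\leq k\leq c$, there is a polynomial time algorithm that
transforms a graph $H$ into a split graph $G$ such that
\begin{compactenum}[(i)]
\item if $\chi(H)\leq k$, then $\vl(G)\leq k$, and
\item if $\chi(H)>c$, then $\vl(G)>c$.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{thm:fpt}
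There is a $2^{O(\ell\log\ell)}n^3$ time algorithm that, given an $n$-vertex
chordal graph $G=(V,E)$ of leafage $\ell\geq 2$, lists $2^{O(\ell\log\ell)}$ tree
models of $G$ with the following properties.
\begin{compactenum}[(i)]
\item The host tree of each listed model has $\ell$ leaves.
\item For every tree model $(T,\{T_u\}_{u\in V})$ of $G$, some listed model
$(T^*,\{T^*_u\}_{u\in V})$ satisfies $|\Ll(T^*_u)|\leq|\Ll(T_u)|$ for all $u\in V$.
\end{compactenum}
In particular, $\vl(G)$ and a tree model attaining both $\vl(G)$ and $\ell(G)$ can
be computed in time $2^{O(\ell\log\ell)}n^3$.
\end{theorem}

\begin{theorem}\label{thm:eth}
Unless the Exponential Time Hypothesis (ETH) fails, no algorithm computes the
vertex leafage of $n$-vertex split graphs of leafage at most $\ell$ in time
$2^{o(\ell\log\ell)}n^{O(1)}$.
\end{theorem}

By scanning the list in Theorem~\ref{thm:fpt}, one can also minimize the total
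number of leaves of the subtrees, maximize the number of subtrees that are paths,
or test a separate bound on $|\Ll(T_u)|$ for each $u$.

Theorem~\ref{thm:gap} transfers hardness results from approximate graph colouring.
Distinguishing $\chi(H)\leq k$ from $\chi(H)>c$ is NP-hard for $k\geq3$ and
$c=2k-1$ \cite{bbko}, and for $k\geq 4$ and $c=\binom{k}{\lfloor k/2\rfloor}-1$
\cite{wz,kowz}. By recent preprints, it is NP-hard for all fixed $3\leq k\leq c$.
We use this statement as proved in \cite{openai}, where it is credited to Fei,
Minzer and Wang \cite{fmw}, building on \cite{gs,kowz}. This gives the following
corollary, of which only part (ii) depends on the preprints.

\begin{corollary}\label{cor:gap}\mbox{}
\begin{compactenum}[(i)]
\item Unless $\mathrm{P}=\mathrm{NP}$, the vertex leafage of split graphs cannot
be approximated in polynomial time within any constant factor.
\item For every fixed $c\geq 3$, it is NP-hard to distinguish split graphs with
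$\vl(G)\leq 3$ from split graphs with $\vl(G)>c$.
\end{compactenum}
\end{corollary}

In \S\ref{sec:prelim}, we express the choice of a tree model as an assignment
problem. We prove Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap} in
\S\ref{sec:gap}, Theorem~\ref{thm:fpt} in \S\ref{sec:fpt}, and
Theorem~\ref{thm:eth} in \S\ref{sec:eth}. Two open questions are collected in
\S\ref{sec:conclusion}.

\section{Clique Trees and Placements}\label{sec:prelim}

Let $G=(V,E)$ be an $n$-vertex chordal graph that is not complete, and let
$\ell=\ell(G)$. We do not assume that $G$ is connected. Let $\K$ be the set of
maximal cliques of $G$; it is well known that $|\K|\leq n$. In this section and in
\S\ref{sec:fpt}, the word {\em clique} always means a member of $\K$. For
$S\subseteq V$, put $R(S)=\{C\in\K\mid S\subseteq C\}$.

A {\em clique tree} is a tree $T$ on $\K$ in which every non-empty set $R(S)$
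induces a subtree. It defines a tree model with $T_u=T[R(\{u\})]$. Every tree
model can be turned into one defined by a clique tree by contracting edges, and
this increases the number of leaves neither in the host tree nor in any subtree
\cite[\S2]{cs}. Hence it suffices to consider clique trees.

The {\em label} of an edge $CC'$ of a clique tree is $C\cap C'$, and an edge with
label $S$ is an {\em $S$-edge}. An edge {\em exits} a set of nodes if it has
exactly one end in that set. We need two elementary properties of trees.

\begin{fact}\label{fact:tree}
Let $T$ be a tree with $\ell\geq2$ leaves.
\begin{compactenum}[(i)]
\item The sum of $\deg_T(x)-2$ over all non-leaves $x$ is $\ell-2$. In particular,
$T$ has at most $\ell-2$ branch nodes.
\item At most $\ell$ edges exit any subtree of $T$. If three or more do, then the
subtree contains a branch node of $T$.
\end{compactenum}
\end{fact}

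Suppose that $R(S)\neq\emptyset$. Join two cliques of $R(S)$ if their intersection
properly contains $S$, and call the components of the resulting graph the
{\em $S$-classes}. Let $m(S)+1$ be their number. We call $S$ a {\em separator} if
$m(S)\geq1$. For each separator $S$, we create $2m(S)$ objects called {\em slots}.
Each such slot $s$ has the {\em label} $\lambda(s)=S$ and a {\em range}
$X(s)\subseteq R(S)$, as follows.
\begin{compactitem}
\item For each $S$-class $K$, there is one {\em class slot} with range $K$.
\item There are $m(S)-1$ {\em free slots}, each with range $R(S)$.
\end{compactitem}
A {\em placement} $\pi$ sends each slot $s$ to a clique $\pi(s)\in X(s)$. A clique
tree $T$ {\em realizes} $\pi$ if the slots can be put in bijection with the ends
of the edges of $T$ so that each slot $s$ corresponds to the end $\pi(s)$ of a
$\lambda(s)$-edge. We then refer to this edge as the edge of $s$.

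Placements are a reformulation of the token assignments of Habib and Stacho
\cite{esa}. The next lemma is essentially their description of realizable token
assignments (see also \cite{holee}); we include a proof.

\begin{lemma}\label{lem:place}
In every clique tree $T$, the $S$-classes are the components obtained from
$T[R(S)]$ by deleting the $S$-edges. Every clique tree realizes some placement,
and every placement is realized by some clique tree.
\end{lemma}

\begin{proof}
The ends of an edge whose label properly contains $S$ lie in one $S$-class.
Conversely, if $C\cap C'\supsetneq S$, then every label on the path from $C$ to
$C'$ properly contains $S$. This gives the first statement. It follows that $T$
has exactly $m(S)$ edges with label $S$, so the numbers $m(S)$ add up to $|\K|-1$.
If $S$ is a separator, then each $S$-class contains an end of an $S$-edge. Give one
such end to its class slot, and give the other $m(S)-1$ ends to the free slots.
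This defines a placement realized by $T$.

Now let $\pi$ be a placement and $S$ a separator. The numbers of slots with label
$S$ placed in the $m(S)+1$ classes are positive and add up to $2m(S)$. They are
therefore the degrees of a tree on the $S$-classes. Match the edge ends at each
class with the slots placed in that class, and move each end to the clique of its
slot. We obtain $m(S)$ edges, each joining two cliques with intersection exactly
$S$. Doing this for all separators gives a graph $T$ on $\K$ with $|\K|-1$ edges.

We show by downward induction on $|S|$ that $T[R(S)]$ is connected whenever
$R(S)\neq\emptyset$. Two cliques with intersection $S'\supsetneq S$ are connected
within $R(S')\subseteq R(S)$. So each $S$-class lies in one component of
$T[R(S)]$, and the $S$-edges connect the classes. The case $S=\emptyset$ shows
that $T$ is a tree. Hence it is a clique tree, and it realizes $\pi$.
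\end{proof}

In particular, the range of a slot induces a subtree in every clique tree.

Next, we remove the slots that offer no choice. A slot is {\em rigid at $C$} if its
range is $\{C\}$. For every clique $C$ with two or more rigid slots, we create an
{\em anchor}. Its range is $\{C\}$, and its label is the set of vertices that
belong to the labels of at least two slots rigid at $C$. The {\em items} are the
non-rigid slots and the anchors, and $I$ denotes the set of all items. Rigid slots
and anchors can be placed in only one way, so we identify placements of the slots
with placements of the items.

A clique is {\em occupied} if it holds at least one item, and {\em empty}
otherwise. For $u\in V$, let $c_\pi(u)$ be the number of cliques that hold an item
whose label contains $u$. Define $\nu=|\K|-\ell$.

\begin{lemma}\label{lem:leaves}
Let $T$ be a clique tree that realizes a placement $\pi$.
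\begin{compactenum}[(i)]
\item The leaves of $T$ are the empty cliques. A clique holding $t$ items has
degree at least $t+1$.
\item If $u$ lies in at least two cliques, then
$|\Ll(T_u)|=|R(\{u\})|-c_\pi(u)$.
\item The maximum number of cliques occupied by a placement is $\nu$, and
$|I|\leq\nu+\ell-2$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $C\in\K$, and let $S$ be inclusion-maximal among the sets $C\cap C'$ with
$C'\neq C$. Then $S$ is a separator and $\{C\}$ is an $S$-class, so some slot with
label $S$ is rigid at $C$. Hence every clique has a rigid slot. Moreover, each
$u\in C$ that lies in another clique belongs to the label of a slot rigid at $C$.

The degree of $C$ in $T$ is the number of slots placed at $C$, which gives (i).
The degree of $C$ in $T_u$ is the number of these slots whose label contains $u$.
It equals one if and only if $u$ lies in the label of only one rigid slot at $C$
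and of no other slot placed at $C$. This says that no item at $C$ has $u$ in its
label, and (ii) follows.

The first part of (iii) follows from (i) and Lemma~\ref{lem:place}. For the second
part, take $T$ with $\ell$ leaves. By (i), the difference $|I|-\nu$ is at most the
sum of $\deg_T(C)-2$ over the non-leaves $C$, which is $\ell-2$.
\end{proof}

Thus we want to place the items so that the numbers $c_\pi(u)$ are large.

\section{Vertex Leafage is Hard to Approximate}\label{sec:gap}

In this section, we prove Theorem~\ref{thm:gap}. As in \cite{cs}, we build a split
graph in which the choice of a clique tree encodes a colouring. The new ingredient
is recursion: each level of the construction forces one more leaf unless $H$ has a
proper colouring with few colours.

Both of our reductions use the following graphs. Let $(S_i)_{i\in J}$ be a family
of subsets of a set $U$, with an index $r\in J$ such that $S_r=U$. The {\em split
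graph of the family} consists of a complete graph on $U$ and pairwise non-adjacent
vertices $q_i$, $i\in J$, where $q_i$ has neighbourhood $S_i$. Its maximal cliques
are the sets $S_i\cup\{q_i\}$, and we identify them with the indices $i$. We root
every tree on $J$ at $r$. A {\em tip} of a subtree containing $r$ is a node with no
child in that subtree. Enlarging such a subtree never decreases its number of tips.

\begin{fact}\label{fact:split}
A tree $T$ on $J$ is a clique tree if and only if $S_i\subseteq S_j$ whenever $j$
is the parent of $i$. In that case, each $T_{q_i}$ is a single node. If $u\in U$
and $T_u$ has at least two nodes, then the leaves of $T_u$ are its tips, together
with $r$ if $r$ has exactly one child in $T_u$.
\end{fact}

\begin{proof}
For $u\in U$, the set $\{i\mid u\in S_i\}$ contains $r$. So it induces a subtree if
and only if it is closed under taking parents. The rest is immediate.
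\end{proof}

\begin{proofof}{Theorem \ref{thm:gap}}
Deleting a vertex of degree at most one affects neither $k$-colourability nor
$c$-colourability. We delete such vertices as long as possible, and output a
one-vertex graph if nothing remains. So assume that $H$ has minimum degree at
least two.

Let $U=E(H)^c$ be the set of words of length $c$ whose letters are edges of $H$.
For a word $w$ of length at most $c$, let $U_w$ be the set of words in $U$ with
prefix $w$. We write $\varepsilon$ for the empty word. The family has the following
members:
\begin{compactitem}
\item indices $r,h_1,\ldots,h_k$, each with the set $U$;
\item for each word $w$ of length less than $c$ and each $v\in V(H)$, an index
$(w,v)$ with the set $S_{(w,v)}=\bigcup_{e\ni v}U_{we}$.
\end{compactitem}
Let $G$ be the split graph of this family. Since $c$ is fixed, it can be
constructed in polynomial time.

Put $J_w=\{i\in J\mid U_w\subseteq S_i\}$. By Fact~\ref{fact:split}, this set
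induces a subtree containing $r$ in every clique tree $T$. For $u\in U$, we have
$T_u=T[J_u]$.

\begin{claim}\label{clm:J}
$J_\varepsilon=\{r,h_1,\ldots,h_k\}$. If $|w|<c$ and $e=xy\in E(H)$, then $J_{we}$
is the disjoint union of $J_w$ and $\{(w,x),(w,y)\}$, and neither of
$S_{(w,x)}$, $S_{(w,y)}$ contains the other.
\end{claim}

\begin{proofclaim}
Since the minimum degree is at least two, no vertex of $H$ lies on all edges.
Hence $(w',v)\in J_w$ if and only if $w'$ is a proper prefix of $w$ and $v$ is an
end of the letter of $w$ that follows $w'$. Further, $x$ lies on an edge that
avoids $y$, and vice versa.
\end{proofclaim}

We first prove (i). Let $f:V(H)\to[k]$ be a proper colouring. We construct a tree
$T$ together with nodes $t_w(1),\ldots,t_w(k)\in J_w$ for every word $w$. Make
$h_1,\ldots,h_k$ children of $r$, and put $t_\varepsilon(i)=h_i$. Once $t_w$ is
defined and $|w|<c$, make each $(w,v)$ a child of $t_w(f(v))$. For $e=xy$, put
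$t_{we}(f(x))=(w,x)$ and $t_{we}(f(y))=(w,y)$, and put $t_{we}(i)=t_w(i)$ for the
other colours $i$.

The parent of $(w,v)$ lies in $J_w$, and $S_{(w,v)}\subseteq U_w$. So $T$ is a
clique tree. By (\ref{clm:J}) and induction on $|w|$, the tree $T[J_w]$ consists of
$k$ paths that share only $r$ and end in $t_w(1),\ldots,t_w(k)$. Thus $T_u$ has
exactly $k$ leaves for every $u\in U$, and $\vl(G)\leq k$.

For (ii), suppose that $\chi(H)>c$, and let $T$ be any clique tree of $G$.

\begin{claim}\label{clm:grow}
If $|w|<c$ and $T[J_w]$ has at most $c$ tips, then for some $e\in E(H)$ the tree
$T[J_{we}]$ has more tips than $T[J_w]$.
\end{claim}

\begin{proofclaim}
For $v\in V(H)$, let $p(v)$ be the nearest ancestor of $(w,v)$ in $J_w$. Let $g(v)$
be a tip of $T[J_w]$ that equals $p(v)$ or descends from it. The map $g$ takes at
most $c$ values, so $g(x)=g(y)$ for some edge $e=xy$. The parent of $(w,x)$ lies in
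$J_{we}$, and by (\ref{clm:J}) it is not $(w,y)$. So it is $p(x)$. Likewise, the
parent of $(w,y)$ is $p(y)$. If $p(x)$ or $p(y)$ is a tip of $T[J_w]$, then it
equals $g(x)$. Passing from $J_w$ to $J_{we}$ therefore creates two tips and
destroys at most one.
\end{proofclaim}

The tree $T[J_\varepsilon]$ has at least one tip. We build a word letter by letter,
using (\ref{clm:grow}) while there are at most $c$ tips and arbitrary letters
afterwards. After $c$ steps we reach $u\in U$ such that $T_u$ has at least $c+1$
tips. Hence $\vl(G)>c$.
\end{proofof}

\begin{proofof}{Corollary \ref{cor:gap}}
For (i), given a constant $\alpha\geq1$, choose $k\geq4$ such that
$c=\binom{k}{\lfloor k/2\rfloor}-1\geq\alpha k$. An $\alpha$-approximation would
distinguish $\vl(G)\leq k$ from $\vl(G)>c$, which is NP-hard by
Theorem~\ref{thm:gap} and \cite{wz,kowz}. For (ii), combine Theorem~\ref{thm:gap}
for $k=3$ with \cite{openai}.
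\end{proofof}

\section{Vertex Leafage is Fixed-Parameter Tractable}\label{sec:fpt}

In this section, we prove Theorem~\ref{thm:fpt}, keeping the notation of
\S\ref{sec:prelim}. By Lemma~\ref{lem:leaves}, all but at most $\ell-2$ items can
be placed at distinct cliques. The problem is to decide which items should share a
clique. The algorithm of \cite{cs} guesses all edges at branch nodes, with
polynomially many options for each. We instead guess the sharing items one at a
time, and show that the next one can always be taken from a computable set of
$O(\ell^4)$ candidates.

A {\em bundle} $p$ is a non-empty set of items whose ranges have a common clique.
Its label $\lambda(p)$ is the union of their labels, and its range $X(p)$ is the
intersection of their ranges. Thus $X(p)\subseteq R(\lambda(p))$, and $X(p)$
induces a subtree in every clique tree. We identify an item with the corresponding
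one-element bundle. A bundle is {\em anchored} if it contains an anchor. Its range
is then a single clique, and two disjoint anchored bundles have different ranges.

Placements of a set of disjoint bundles, occupied cliques, and the numbers
$c_\pi(u)$ are defined just as for items. Such a placement {\em extends} to a
placement of $I$: put each item at the clique of its bundle, and place any
remaining items arbitrarily. This decreases no $c_\pi(u)$ and makes no clique
empty. In particular, a placement of bundles occupies at most $\nu$ cliques. We
call it {\em full} if it occupies exactly $\nu$.

If $n_\pi(u,C)$ denotes the number of bundles at $C$ whose label contains $u$, then
\begin{equation}\tag{$\star$}
c_\pi(u)=\big|\{p \text{ placed}\mid u\in\lambda(p)\}\big|
-\sum_{C\in\K}\max\{0,\,n_\pi(u,C)-1\}.
\end{equation}
Only cliques holding two or more bundles contribute to the sum.

Let $\pi$ be a placement of a set $P$ of disjoint bundles. Let $O_\pi$ be the set
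of cliques that hold two or more of them. Write $C\to C'$ if $C'\neq C$ lies in the
range of a bundle placed at $C$. For a set $Z$ of cliques, let $\cl_\pi(Z)$ be the
set of cliques reachable from $Z$ along these arcs, including $Z$ itself. We call
$Z$ {\em $\pi$-closed} if $\cl_\pi(Z)=Z$. To {\em shift} along a path
$C_0\to\cdots\to C_t$ means to move, for each $i<t$, a suitable bundle from $C_i$
to $C_{i+1}$. The following count is the usual one behind the Dulmage--Mendelsohn
decomposition \cite{dm}.

\begin{lemma}\label{lem:tight}
Let $\pi$ be a placement of $P$ that occupies $|P|-\delta$ cliques, and let
$Y\subseteq\K$. At most $|Y|+\delta$ bundles of $P$ have their range inside $Y$.
Equality holds if and only if $Y$ is $\pi$-closed, contains $O_\pi$, and contains
no empty clique.
\end{lemma}

\begin{proof}
Every bundle with range inside $Y$ is placed in $Y$, and the converse holds exactly
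when $Y$ is $\pi$-closed. At most $|Y|+\delta$ bundles are placed in $Y$, with
equality exactly when $Y$ contains $O_\pi$ and no empty clique.
\end{proof}

As a first use, we recover the simultaneous optimization result of \cite{cs} in
the form that we need.

\begin{lemma}\label{lem:start}
For every placement $\tau$ of $I$, there is a full placement $\pi$ of $I$ with
$c_\pi(u)\geq c_\tau(u)$ for all $u\in V$.
\end{lemma}

\begin{proof}
Among the placements with $c_\pi\geq c_\tau$, choose $\pi$ to occupy the most
cliques, say $|I|-\delta$. Let $Y=\cl_\pi(O_\pi)$. If $Y$ contains an empty clique,
shift along a shortest path from $O_\pi$ to an empty clique. The first clique loses
an item and stays occupied, and every other clique of the path ends up with exactly
one item. By $(\star)$ no $c_\pi(u)$ decreases, and one more clique is occupied, a
contradiction. So, by Lemma~\ref{lem:tight}, exactly $|Y|+\delta$ items have their
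range inside $Y$. The same lemma applied to a full placement gives
$\delta\leq|I|-\nu$. Hence $\pi$ is full.
\end{proof}

We now describe the search space. A {\em state} is a partition of $I$ into bundles,
divided into a set $P$ of {\em active} and a set $W$ of {\em waiting} bundles, such
that $P$ has a full placement. In the {\em initial state}, every item is an active
bundle by itself. There are two kinds of {\em moves at} a bundle $y\in P$.
\begin{compactitem}
\item {\em Suspend} $y$: transfer $y$ from $P$ to $W$.
\item {\em Attach} $a\in W$ to $y$, where $X(a)\cap X(y)\neq\emptyset$: remove $a$
from $W$ and replace $y$ by $y\cup a$ in $P$.
\end{compactitem}
A move is {\em legal} if its result is a state. We only consider states reached
from the initial one by legal moves. We always have $|P|\geq\nu$, and initially
$|P|\leq\nu+\ell-2$. So a sequence of legal moves has at most $\ell-2$ suspensions,
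and therefore at most $\ell-2$ attachments. Consequently, in every state,
$|W|\leq\ell-2$, $|P|-\nu\leq\ell-2$, and at most $\ell-2$ bundles have more than
one item.

Fix a state $(P,W)$ and an arbitrary numbering of $P$. Call two bundles {\em twins}
if they have the same label and the same range; each bundle is its own twin. For
unanchored $p,q\in P$, write $p\prec q$ if
\[
\lambda(p)\subseteq\lambda(q)\quad\text{and}\quad X(p)\supseteq X(q),
\]
and, in case $p$ and $q$ are twins, $p$ has a smaller number than $q$. This is a
strict partial order. If $p\prec q$, then $p$ can be placed wherever $q$ can, and
its label overlaps other labels no more than that of $q$ does.

\begin{definition}\label{def:cand}
Let $\mu$ be a full placement of $P$. Let $Z$ consist of the cliques of $O_\mu$ and
of all cliques $C$ for which there are $a\in W$ and $p\in P$ with
\[
\mu(p)=C,\qquad \lambda(a)\subseteq C,\qquad \lambda(a)\not\subseteq\lambda(p).
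\]
For $C\in Z$, let $M(C)$ be the set of $\prec$-minimal elements among the
unanchored active bundles that $\mu$ places in $\cl_\mu(\{C\})$. An active bundle is
a {\em candidate} if, for some $C\in Z$, it belongs to $M(C)$ or it is anchored
with range $\{C\}$.
\end{definition}

We run the following procedure on the initial state.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\emph{Search}$(P,W)$\label{alg:search}}
Find a full placement $\mu$ of $P$ by bipartite matching.\;
Extend $\mu$ to a placement of $I$, and output a clique tree $T$ that realizes it.\;
\For{every candidate $y$ with respect to $\mu$, and every legal move at $y$}{
  Call \emph{Search} on the resulting state.\;
}
\end{algorithm}
\medskip

By Lemma~\ref{lem:leaves}, every tree output in line 2 has exactly $\ell$ leaves.
The next lemma bounds the size of the search, and the one after it shows that the
candidates suffice.

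\begin{lemma}\label{lem:few}
There are at most $2\ell^4$ candidates.
\end{lemma}

\begin{proof}
We count in the tree $T$ from line 2.

\begin{claim}\label{clm:Z}
$|Z|\leq\ell^2$.
\end{claim}

\begin{proofclaim}
We have $|O_\mu|\leq|P|-\nu\leq\ell-2$. Fix $a\in W$. Suppose that
$C\in R(\lambda(a))$ holds $p\in P$ and that some $u\in\lambda(a)$ is not in
$\lambda(p)$. Then some slot placed at $C$ avoids $u$ in its label. Indeed, if $p$
contains a slot, we take that slot. Otherwise $p$ is the anchor of $C$, and at most
one of the two or more slots rigid at $C$ has $u$ in its label. The edge of this
slot exits the subtree $R(\lambda(a))$ at $C$. By Fact~\ref{fact:tree}, there are at
most $\ell$ such cliques $C$ for each $a$. So $|Z|\leq(\ell-2)(\ell+1)$.
\end{proofclaim}

Now fix $C\in Z$. Let $Y=\cl_\mu(\{C\})$, and let $\Sigma$ be the set of unanchored
active bundles placed in $Y$. The set $Y$ arises from $\{C\}$ by repeatedly adding
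the range of a bundle of $\Sigma$ that is placed in the current set. Ranges are
subtrees. Therefore $T[Y]$ is a subtree, and each of its edges has both ends in the
range of some bundle of $\Sigma$.

\begin{claim}\label{clm:cross}
Let $y\in M(C)$ be a single slot with label $S$. If the range of $h\in\Sigma$
contains both ends of an $S$-edge, then $h$ is a twin of $y$, and $y$ is a free
slot.
\end{claim}

\begin{proofclaim}
Let $s$ be a slot in $h$. Both ends of the edge contain $\lambda(s)$, so
$\lambda(s)\subseteq S$. If $s$ is free, then $X(s)=R(\lambda(s))\supseteq R(S)$. If
$s$ is a class slot, then $\lambda(s)\neq S$, because the ends of an $S$-edge lie in
different $S$-classes. Then all of $R(S)$ lies in one $\lambda(s)$-class, and again
$X(s)\supseteq R(S)$. Thus $\lambda(h)\subseteq S$ and
$X(h)\supseteq R(S)\supseteq X(y)$. As $y$ is minimal in $\Sigma$, the bundle $h$ is
a twin of $y$. In particular $X(y)=R(S)$, so $y$ is free.
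\end{proofclaim}

\begin{claim}\label{clm:class}
$M(C)$ contains at most $\ell$ class slots.
\end{claim}

\begin{proofclaim}
The edge of a class slot $y\in M(C)$ has the end $\mu(y)$ in $Y$. By
(\ref{clm:cross}), it is not an edge of $T[Y]$, so it exits $Y$. Different such
slots give different exiting edges, and Fact~\ref{fact:tree} applies.
\end{proofclaim}

\begin{claim}\label{clm:branch}
The label $S$ of a free slot $y\in M(C)$ is contained in $C$ or in a branch node of
$T$.
\end{claim}

\begin{proofclaim}
Suppose that $S\not\subseteq C$. Take a shortest path $C=C_0\to\cdots\to C_t$ such
that $C_t$ holds a twin $h\in\Sigma$ of $y$. Then $S\subseteq C_t$. For $i<t$, the
cliques $C_i$ and $C_{i+1}$ lie in the range of a bundle of $\Sigma$ that is not a
twin of $y$. By (\ref{clm:cross}), this range contains no $S$-edge. So the path of
$T$ from $C$ to $C_t$ contains no $S$-edge.

If $h$ has two or more items, then $C_t$ is a branch node by
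Lemma~\ref{lem:leaves}(i). Otherwise $h$ is a free slot with label $S$. Let $K$ be
the $S$-class of $C_t$. Both $h$ and the class slot of $K$ are placed in $K$, so two
$S$-edges exit $K$. Since $C\notin K$, the path from $C$ to $C_t$ supplies a third
edge that exits $K$. By Fact~\ref{fact:tree}, the class $K$ contains a branch node,
and this node contains $S$.
\end{proofclaim}

\begin{claim}\label{clm:free}
$M(C)$ contains at most $\ell(\ell-1)$ free slots.
\end{claim}

\begin{proofclaim}
Two free slots whose labels are equal or nested are comparable under $\prec$. So the
free slots in $M(C)$ have pairwise incomparable labels. By (\ref{clm:branch}), each
of these labels is contained in one of at most $\ell-1$ cliques. It remains to show
that a clique $D$ contains at most $\ell$ pairwise incomparable separators.

Choose an $S$-edge for each of these separators $S$. The tree $T$ is the union of at
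most $\ell$ paths starting at $D$. Suppose that the edges chosen for $S$ and $S'$ lie
on one of these paths, the former farther from $D$. Then both ends of the $S'$-edge
lie in the subtree $R(S)$, so $S\subseteq S'$. Hence each path carries at most one
chosen edge.
\end{proofclaim}

Besides single slots, $M(C)$ contains at most $\ell-2$ larger bundles. Together with
a possible anchored bundle, $C$ thus contributes at most
$\ell+\ell(\ell-1)+(\ell-2)+1\leq2\ell^2$ candidates. The lemma now follows from
(\ref{clm:Z}).
\end{proof}

Fix a placement $\tau$ of $I$. A {\em witness} for a state $(P,W)$ is a placement
$\pi$ of all bundles of $P$ and some bundles of $W$ such that its restriction to $P$
is full and $c_\pi(u)\geq c_\tau(u)$ for all $u\in V$.

\begin{lemma}\label{lem:step}
Suppose that $(P,W)$ has a witness, and let $\mu$ be any full placement of $P$. Then
either $c_\mu(u)\geq c_\tau(u)$ for all $u\in V$, or some legal move at a candidate
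leads to a state that has a witness.
\end{lemma}

\begin{proof}
Given a witness, call a clique {\em crowded} if it holds at least two bundles, active
or waiting. Let $B$ be the set of unanchored active bundles placed at crowded cliques.
Fix an integer function $\rho$ on the unanchored active bundles such that $p\prec q$
implies $\rho(p)<\rho(q)$. Choose a witness $\pi$ that places as few waiting bundles
as possible and, subject to this, minimizes $\sum_{p\in B}\rho(p)$. Below, $O_\pi$,
$\cl_\pi$ and closedness refer to the restriction of $\pi$ to $P$.

No placement occupies more than $\nu$ cliques. So every placed waiting bundle $a$
shares its clique with an active bundle. For each such active bundle $p$, we have
$\lambda(a)\not\subseteq\lambda(p)$, since otherwise $a$ could be left unplaced.

If no clique is crowded, then $|P|=\nu$ and no waiting bundle is placed. In this case
$\mu$ is injective too, and
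$c_\mu(u)=|\{p\in P\mid u\in\lambda(p)\}|=c_\pi(u)\geq c_\tau(u)$ for all $u$. So
assume that some clique is crowded.

It suffices to find a candidate $y$ such that $\pi(y)$ is crowded. Indeed, if $\pi(y)$
holds a waiting bundle, we attach that bundle to $y$. Otherwise $\pi(y)$ holds another
active bundle, and we suspend $y$. In both cases, leaving everything where it is gives
a witness for the result. In particular, the move is legal.

Suppose first that $B=\emptyset$. Then a crowded clique $C$ holds an anchored active
bundle $y$ and a waiting bundle $a$. We have $\mu(y)=C$, $\lambda(a)\subseteq C$ and
$\lambda(a)\not\subseteq\lambda(y)$. So $C\in Z$, and $y$ is a candidate.

From now on, let $B\neq\emptyset$. Define a digraph $\Delta$ on the unanchored active
bundles. It has an arc from $p$ to $q\neq p$ if
\[
q\in B\text{ and }p\prec q,\qquad\text{or}\qquad q\notin B\text{ and }\pi(q)\in X(p).
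\]
In both cases, $\pi(q)\in X(p)$.

\begin{claim}\label{clm:acyclic}
No directed cycle of $\Delta$ meets $B$.
\end{claim}

\begin{proofclaim}
Given such a cycle, move each of its bundles to the clique of its successor. Every
clique keeps its number of active bundles and keeps its waiting bundles. So the
restriction to $P$ stays full, and the same cliques are crowded. At crowded cliques,
the only change is that some bundles $q\in B$ are replaced by bundles $p\prec q$. As
$\lambda(p)\subseteq\lambda(q)$, formula $(\star)$ shows that no $c_\pi(u)$ decreases.
Thus we have a witness that places the same waiting bundles and has a smaller value of
$\sum_{p\in B}\rho(p)$, a contradiction.
\end{proofclaim}

By (\ref{clm:acyclic}), reachability in $\Delta$ by walks of positive length is a strict
partial order on $B$. So we can choose $y\in B$ such that no walk of positive length
leads from $B$ to $y$. We shall show that $y$ is a candidate. Let $Y$ be the closure
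under $\cl_\pi$ of the set of crowded cliques.

\begin{claim}\label{clm:min}
No unanchored active bundle $h$ with $\pi(h)\in Y$ satisfies $h\prec y$.
\end{claim}

\begin{proofclaim}
We show that every unanchored active bundle $h$ with $\pi(h)\in Y$ lies in $B$ or is
reachable from $B$ in $\Delta$. We use induction on the length of a shortest path of
arcs $\to$ from a crowded clique to $\pi(h)$. If $\pi(h)$ is crowded, then $h\in B$.
Otherwise $h\notin B$, and $\pi(h)$ lies in the range of an active bundle $p$ placed at
the preceding clique of the path. This range has at least two cliques, so $p$ is
unanchored. Hence $\Delta$ has an arc from $p$ to $h$, which completes the induction.
Now $h\prec y$ would give an arc from $h$ to $y$, contrary to the choice of $y$.
\end{proofclaim}

We have to pass from the unknown placement $\pi$ to the known placement $\mu$. Call a
set $F$ of cliques {\em tight} if exactly $|F|+|P|-\nu$ active bundles have their range
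inside $F$. This notion refers to no placement, so Lemma~\ref{lem:tight} characterizes
tight sets in terms of $\pi$ as well as in terms of $\mu$. In particular, $\pi$ and $\mu$
place the same active bundles in a tight set, namely those whose range lies inside it.

\begin{claim}\label{clm:tight}
Both $Y$ and $Y'=\cl_\mu(Z\cap Y)$ are tight, and $Y'\subseteq Y$.
\end{claim}

\begin{proofclaim}
The set $Y$ is $\pi$-closed and contains $O_\pi$. Suppose that it contains an empty
clique. Shifting active bundles along a path from a crowded clique to this clique keeps
all occupied cliques occupied and occupies one more. This gives $\nu+1$ occupied cliques,
which is impossible. So $Y$ is tight by Lemma~\ref{lem:tight}.

Consequently, $Y$ is $\mu$-closed, contains $O_\mu$, and contains no clique that is empty
under $\mu$. As $O_\mu\subseteq Z$, we get $O_\mu\subseteq Y'\subseteq Y$. Since $Y'$ is
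$\mu$-closed, it is tight as well.
\end{proofclaim}

\begin{claim}\label{clm:inside}
$\pi(y)\in Y'$.
\end{claim}

\begin{proofclaim}
Suppose that $\pi(y)\in Y\setminus Y'$. By (\ref{clm:tight}), the set $Y'$ contains
$O_\pi$ and $O_\mu$. Moreover, $\pi$ and $\mu$ place the same active bundles on
$Y\setminus Y'$, exactly one at each clique. Since $\pi(y)$ is crowded, it holds a waiting
bundle $a$, and $\lambda(a)\not\subseteq\lambda(y)$.

Let $Q=(Y\setminus Y')\cap R(\lambda(a))$, so that $\pi(y)\in Q$. No clique of $Q$ is in
$Z$, because $Z\cap Y\subseteq Y'$. By the definition of $Z$, each of the $|Q|$ bundles
that $\mu$ places on $Q$ therefore has a label containing $\lambda(a)$. The ranges of these
bundles lie inside $R(\lambda(a))$, so $\pi$ also places all of them on $Q$. They are thus
all the active bundles that $\pi$ places on $Q$. Hence $y$ is one of them, contradicting
$\lambda(a)\not\subseteq\lambda(y)$.
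\end{proofclaim}

By (\ref{clm:inside}) and the tightness of $Y'$, we have $\mu(y)\in Y'$. So
$\mu(y)\in\cl_\mu(\{C\})$ for some $C\in Z\cap Y$. Every active bundle that $\mu$ places in
$\cl_\mu(\{C\})\subseteq Y$ is placed in $Y$ by $\pi$. Now (\ref{clm:min}) shows that
$y\in M(C)$. Thus $y$ is a candidate, and $\pi(y)$ is crowded, as required.
\end{proof}

\begin{proofof}{Theorem \ref{thm:fpt}}
The list consists of the models defined by the trees that Algorithm~\ref{alg:search}
outputs. We have already noted that (i) holds.

For (ii), we may assume that the given model is defined by a clique tree $T$. By
Lemma~\ref{lem:place}, this tree realizes a placement $\tau$. By Lemma~\ref{lem:start}, the
initial state has a witness. Apply Lemma~\ref{lem:step} repeatedly, each time with the
placement $\mu$ found in line 1. A sequence of legal moves has length at most $2\ell-4$, so
the algorithm reaches a state in which $c_\mu\geq c_\tau$. Let $T^*$ be the tree it outputs
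there. By Lemma~\ref{lem:leaves}(ii), we have $|\Ll(T^*_u)|\leq|\Ll(T_u)|$ whenever $u$ lies
in two or more cliques. For all other $u$, both sides are zero.

We turn to the running time. A clique tree of $G$ can be found in time $O(n^3)$ by standard
methods. By Lemma~\ref{lem:place}, the fewer than $n$ separators, their classes, and the
$O(n)$ items can be read off from it in time $O(n^3)$. The largest number of cliques that a
set of disjoint bundles can occupy is the size of a maximum matching between the bundles and
the cliques in their ranges. So one bipartite matching computation, taking time $O(n^3)$,
finds $\nu$, finds a full placement, or tests whether a move is legal. In each call, the tree
$T$, the order $\prec$, the set $Z$, and all sets $M(C)$ can be computed directly from their
definitions in time $O(n^3)$.

There are at most $1+|W|<\ell$ moves at each candidate. By Lemma~\ref{lem:few}, each call
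therefore tries at most $2\ell^5$ moves. The depth of the recursion is at most $2\ell-4$. Hence
there are at most $(2\ell^5)^{2\ell}=2^{O(\ell\log\ell)}$ calls, and the total time is
$2^{O(\ell\log\ell)}n^3$.

Finally, by (i) and (ii), a listed model that minimizes $\max_u|\Ll(T^*_u)|$ attains both
$\vl(G)$ and $\ell(G)$.
\end{proofof}

\section{The Dependence on Leafage is Optimal}\label{sec:eth}

In this section, we prove Theorem~\ref{thm:eth}. We reduce from the following problem.
Lokshtanov, Marx and Saurabh \cite{lms} proved that it cannot be solved in time
$2^{o(m\log m)}$ unless ETH fails.

\smallskip
\noindent\underline{\sc $m\times m$ Clique}\smallskip\\
{\em Instance}: a graph $H$ on the vertex set $[m]\times[m]$;\\
{\em Solution} (if one exists): a map $f:[m]\to[m]$ such that the vertices $(i,f(i))$,
$i\in[m]$, are pairwise adjacent.
\smallskip

\begin{proofof}{Theorem \ref{thm:eth}}
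Given $H$, we construct in polynomial time a split graph $G$ with $O(m^6)$ vertices and
$\ell(G)\leq 6m$ such that $\vl(G)\leq4m-1$ if and only if $H$ has a solution. An algorithm as
in the theorem would then solve {\sc $m\times m$ Clique} in time $2^{o(m\log m)}$.

Let $J$ be the disjoint union of a root $r$, a set $D=\{d_1,\ldots,d_{2m}\}$, and sets
$A_0,\ldots,A_m$ and $B_0,\ldots,B_m$ with $|A_i|=|B_i|=m+i$. Write
$A_{<i}=A_0\cup\cdots\cup A_{i-1}$, and define $B_{<i}$ in the same way. We order $J$ partially:
$r$ is {\em above} all other elements, each element of $A_{<i}$ is above each element of $A_i$,
each element of $B_{<i}$ is above each element of $B_i$, and there are no further relations.

A {\em pair} is a two-element subset of some $A_i$ or $B_i$ with $i\in[m]$. Each of these sets
contains at least $\binom{m+1}{2}\geq m$ pairs. So we can give each pair $\alpha$ a value
$\varphi(\alpha)\in[m]$ such that all values occur within each set. Pairs $\alpha\subseteq A_i$
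and $\beta\subseteq B_j$ {\em conflict} if
\begin{compactitem}
\item $i=j$ and $\varphi(\alpha)\neq\varphi(\beta)$, or
\item $i\neq j$ and $(i,\varphi(\alpha))$ is not adjacent to $(j,\varphi(\beta))$ in $H$.
\end{compactitem}
A {\em selection} is a choice of pairs $\alpha_i\subseteq A_i$ and $\beta_i\subseteq B_i$ for all
$i\in[m]$. Clearly, $H$ has a solution if and only if there is a selection in which no $\alpha_i$
conflicts with any $\beta_j$.

Let $U$ consist of the following subsets of $J$:
\begin{compactitem}
\item for each $x\in J$, the set $u_x$ formed by $x$ and all elements above $x$;
\item for all conflicting pairs $\alpha\subseteq A_i$ and $\beta\subseteq B_j$, the set
\[
u_{\alpha\beta}=\{r\}\cup A_{<i}\cup\alpha\cup B_{<j}\cup\beta\cup\{d_t\mid t\leq 2m-i-j\}.
\]
\end{compactitem}
For $x\in J$, put $S_x=\{u\in U\mid x\in u\}$. Then $S_r=U$, and we let $G$ be the split graph of
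the family $(S_x)_{x\in J}$, as defined in \S\ref{sec:gap}. It has $O(m^6)$ vertices.

All members of $U$ are closed upwards, and $U$ includes the sets $u_x$. So for distinct
$x,x'\in J$, we have $S_x\subseteq S_{x'}$ if and only if $x'$ is above $x$. By
Fact~\ref{fact:split}, the clique trees of $G$ are exactly the trees on $J$ in which every parent
is above its children. The node set of $T_u$ is $u$ itself.

Take any selection, and define a clique tree $T$ as follows. The children of $r$ are the elements
of $A_0\cup B_0\cup D$. For $i\in[m]$, the two elements of $\alpha_i$ are children of one element
of $A_{i-1}$. The other elements of $A_i$ are children of the other elements of $A_{i-1}$, one
each. The sets $B_i$ are treated in the same way. The leaves of $T$ are the $6m$ elements of
$A_m\cup B_m\cup D$. Hence $\ell(G)\leq 6m$, whether or not $H$ has a solution.

\begin{claim}\label{clm:yes}
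If the selection has no conflict, then $|\Ll(T_u)|\leq 4m-1$ for all $u\in U$.
\end{claim}

\begin{proofclaim}
Apart from $r$, a set $u_x$ lies within the sets $A_i$, within the sets $B_i$, or within $D$. So
$T_{u_x}$ has at most $2m$ tips, and at most $2m+1\leq 4m-1$ leaves.

Now let $u=u_{\alpha\beta}$ with $\alpha\subseteq A_i$ and $\beta\subseteq B_j$. The root has at
least two children in $T_u$, so the leaves of $T_u$ are its tips. The tips in $A_{<i}\cup\alpha$
are the two elements of $\alpha$ and those elements of $A_{i-1}$ that are not their parents. There
are $m+i$ of them if $\alpha=\alpha_i$, and $m+i-1$ otherwise. The same holds for $\beta$. Since
$\alpha$ and $\beta$ conflict, they are not both selected. So $T_u$ has at most
$(m+i-1)+(m+j-1)+1+(2m-i-j)=4m-1$ leaves.
\end{proofclaim}

\begin{claim}\label{clm:no}
If $\vl(G)\leq 4m-1$, then there is a selection with no conflict.
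\end{claim}

\begin{proofclaim}
Let $T'$ be a clique tree that attains $\vl(G)$. For each $i\in[m]$, there is a pair
$\alpha_i\subseteq A_i$ such that at most one element of $A_{i-1}$ has a child in $\alpha_i$.
Indeed, if some element of $A_i$ has its parent outside $A_{i-1}$, then any pair containing it will
do. Otherwise two elements of $A_i$ share a parent, since $|A_i|>|A_{i-1}|$. Choose the pairs
$\beta_j$ in the same way.

Suppose that $\alpha_i$ and $\beta_j$ conflict, and let $u=u_{\alpha_i\beta_j}$. Both elements of
$\alpha_i$, and all but at most one element of $A_{i-1}$, are tips of $T'_u$. These are at least
$m+i$ tips. Similarly, there are at least $m+j$ tips in $B_{j-1}\cup\beta_j$, and there are
$2m-i-j$ tips in $D$. So $T'_u$ has at least $4m$ leaves, a contradiction.
\end{proofclaim}

By (\ref{clm:yes}) and (\ref{clm:no}), we have $\vl(G)\leq4m-1$ exactly when $H$ has a solution.
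\end{proofof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that the vertex leafage of a chordal graph of leafage $\ell$ can be computed in time
$2^{O(\ell\log\ell)}n^3$, which answers the question of \cite{cs}. Under ETH, the exponent
$\ell\log\ell$ is optimal up to a constant factor. When the leafage is unbounded, the vertex leafage
is NP-hard to approximate within any constant factor. Both lower bounds hold for split graphs.

Two questions remain. First, the threshold $4m-1$ in \S\ref{sec:eth} grows with the leafage. Can
$\vl(G)\leq k$ be decided in time $2^{O(\ell)}n^{O(1)}$ for every fixed $k$? Second, the graph built
in \S\ref{sec:gap} has size exponential in $c$, which is why Corollary~\ref{cor:gap} is limited to
constant factors. Is there a polynomial time approximation with ratio polylogarithmic in $n$?

\begin{thebibliography}{99}

\bibitem{arvind} V.~Arvind, R.~Nedela, I.~Ponomarenko, P.~Zeman, Testing isomorphism of chordal
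graphs of bounded leafage is fixed-parameter tractable, arXiv:2107.10689.

\bibitem{bala} G.~Balakrishnan, S.~Chakraborty, N.~S.~Narayanaswamy, K.~Sadakane, Succinct data
structure for chordal graphs with bounded vertex leafage, SWAT 2024; arXiv:2402.03748.

\bibitem{bbko} L.~Barto, J.~Bul\'{\i}n, A.~Krokhin, J.~Opr\v{s}al, Algebraic approach to promise
constraint satisfaction, J. ACM 68 (2021).

\bibitem{buneman} P.~Buneman, A characterisation of rigid circuit graphs, Discrete Math. 9 (1974)
205--212.

\bibitem{cs} S.~Chaplick, J.~Stacho, The vertex leafage of chordal graphs, Discrete Appl. Math. 168
(2014) 14--25; arXiv:1104.2524.

\bibitem{dm} A.~L.~Dulmage, N.~S.~Mendelsohn, Coverings of bipartite graphs, Canad. J. Math. 10
(1958) 517--534.

\bibitem{fmw} Fei, Minzer, Wang, preprint proving the 4-to-1 Games Conjecture with perfect
completeness, 2026, Corollary~1.7 (as cited in \cite{openai}).

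\bibitem{galby} E.~Galby, D.~Marx, P.~Schepper, R.~Sharma, P.~Tale, Domination and cut problems on
chordal graphs with bounded leafage, IPEC 2022; arXiv:2208.02850.

\bibitem{gavril} F.~Gavril, The intersection graphs of subtrees in trees are exactly the chordal
graphs, J. Combin. Theory Ser. B 16 (1974) 47--56.

\bibitem{gavril-path} F.~Gavril, A recognition algorithm for the intersection graphs of paths in
trees, Discrete Math. 23 (1978) 211--227.

\bibitem{gs} V.~Guruswami, S.~Sandeep, $d$-to-1 hardness of coloring 3-colorable graphs with $O(1)$
colors, ICALP 2020.

\bibitem{esa} M.~Habib, J.~Stacho, Polynomial-time algorithm for the leafage of chordal graphs, ESA
2009, LNCS 5757, 290--300.

\bibitem{holee} C.-W.~Ho, R.~C.~T.~Lee, Counting clique trees and computing perfect elimination
schemes in parallel, Inform. Process. Lett. 31 (1989) 61--68.

\bibitem{kowz} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna, S.~\v{Z}ivn\'y, Topology and adjunction in
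promise constraint satisfaction, SIAM J. Comput. 52 (2023).

\bibitem{leafage} I.-J.~Lin, T.~A.~McKee, D.~B.~West, The leafage of a chordal graph, Discuss. Math.
Graph Theory 18 (1998) 23--48.

\bibitem{lms} D.~Lokshtanov, D.~Marx, S.~Saurabh, Slightly superexponential parameterized problems,
SIAM J. Comput. 47 (2018); arXiv:1902.08723.

\bibitem{openai} OpenAI, Hardness of finding large independent sets in three-colorable graphs,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{pt} C.~Papadopoulos, S.~Tzimas, Computing subset feedback vertex set via leafage,
arXiv:2103.03035.

\bibitem{wz} M.~Wrochna, S.~\v{Z}ivn\'y, Improved hardness for $H$-colourings of $G$-colourable
graphs, SODA 2020; arXiv:1907.00872.

\end{thebibliography}

\end{document}
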